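\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\varnothing}
\newcommand{\kb}{\bar k}
\newcommand{\Is}{I_{\mathrm{start}}}
\newcommand{\Ig}{I_{\mathrm{goal}}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Independent set reconfiguration is PSPACE-complete\\
at pathwidth four, and token sliding at pathwidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Independent Set Reconfiguration}, tokens must travel from one
independent set to another, one move at a time, without ever becoming
adjacent. A move is either a slide along an edge or a jump to any vertex.
Abbas, Hamieh, Mouawad, and Slim proved that both versions are NP-hard at
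treewidth four. Later work found the exact treewidth thresholds and showed
that token sliding is PSPACE-complete at pathwidth five. We prove that both
versions are PSPACE-complete at pathwidth four, even for maximum independent
sets in graphs of maximum degree three. We also prove that token sliding is
PSPACE-complete on planar graphs of pathwidth three. For each rule, only one
value of the pathwidth remains open.

\smallskip
\noindent\textbf{Keywords.} Reconfiguration, maximum independent sets,
token sliding, token jumping, pathwidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

Put five tokens on alternate vertices of a ten-cycle. Can they reach the
other five vertices if no two tokens may ever be adjacent? They cannot make
even one move. Now add a vertex \(u\) and join it to two vertices at distance
three on the cycle. One token can wait on \(u\) while the other four move,
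and then take the last place. Further neighbors of \(u\) make this change
conditional, since all of them must be empty during the wait.

\textsc{Independent Set Reconfiguration} (ISR) is the general form of this
puzzle. The input is a graph with independent sets \(\Is\) and \(\Ig\) of the
same size. We ask whether single-token moves lead from one to the other
through independent sets. \emph{Token sliding} allows only moves along edges,
and \emph{token jumping} allows moves between any two vertices.

Both versions are solvable in polynomial time on forests~\cite{demaine,kmm},
and both are PSPACE-complete on graphs of some fixed
bandwidth~\cite{wrochna,zanden}. How narrow can the hard instances be? Abbas,
Hamieh, Mouawad, and Slim~\cite{ahms} proved NP-hardness for both rules at
treewidth four. Mouawad and Siebertz~\cite{ms} then proved that token sliding
is PSPACE-complete on outerplanar graphs of pathwidth at most five. Another
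recent preprint~\cite{smalltw} announces the full classification by
treewidth. Token sliding is PSPACE-complete at treewidth two, while token
jumping is polynomial at treewidth two and PSPACE-complete at treewidth three.

Bousquet also asked for explicit bounds on the pathwidth that suffices for
hardness (see~\cite[Section~1.4]{ms}). A treewidth bound gives no such bound,
as even trees have unbounded pathwidth. To our knowledge, the smallest
pathwidth at which either rule was known to be hard is the five
of~\cite{ms}, which is for sliding and uses unbounded degrees.

\begin{theorem}\label{thm:four}
ISR is PSPACE-complete on graphs of pathwidth at most four under both token
sliding and token jumping. This holds even if \(\Is\) and \(\Ig\) are maximum
independent sets, the maximum degree is three, and the bandwidth is at most a
fixed constant.
\end{theorem}

\begin{theorem}\label{thm:three}
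Under token sliding, ISR is PSPACE-complete on planar graphs of pathwidth at
most three.
\end{theorem}

Theorem~\ref{thm:four} strengthens the theorem of~\cite{ahms} from treewidth
to pathwidth and from NP to PSPACE. Unless
\(\mathrm P=\mathrm{PSPACE}\), the least pathwidth for PSPACE-hardness is now
known to be two or three for sliding and, given~\cite{smalltw}, three or four
for jumping. We do not decide between these values.

\paragraph{Idea of the proofs.}
For Theorem~\ref{thm:four} we build a \emph{belt}, a periodic graph of
pathwidth at most three whose maximum independent sets carry binary words.
Slides can shift the word in either direction. They cannot change it, apart
from adding and removing zeros at its ends. The belt contains many
ten-cycles. If the tokens of one of them could change to the other five
vertices at the right moment, a zero of the word would be doubled. We allow
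this change by adding a vertex \(u\) as above, and we join \(u\) to nearby
vertices so that it tests the surrounding letters. One vertex therefore
implements one rewriting rule. To use the rule, we shift the relevant part of
the word to that vertex. The rules occupy disjoint parts of the belt, so
together they add only one to the pathwidth.

For Theorem~\ref{thm:three} we use two long paths that are almost full of
tokens. A vertex adjacent to a stretch of each path can be entered only when
both paths have enough free places. The total number of free places is tight,
so these two lower bounds locate the way the places are divided between the
paths. We treat this division as a counter. Some variables of a formula can be
changed only at the smallest value of the counter, and the others only at the
largest. Each step in between checks one clause.

\paragraph{Related work.}
We reduce from Wrochna's \(H\)-\textsc{Word Reachability}~\cite{wrochna} and
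from the constraint logic of Hearn and Demaine~\cite{hd}. As
in~\cite{wrochna,ahms}, maximum independent sets let one construction serve
both rules. The word on the belt is a noncommutative relative of the heights
in~\cite{ahms}, and invariants in free groups were used for reconfiguration by
Wrochna~\cite{homotopy}. Letters travel along the belt by the four-phase
dual-rail handshake of asynchronous circuits~\cite{sf}.

Three ideas in the proof of Theorem~\ref{thm:three} appear in~\cite{ms}:
free places serve as a budget, emptying a stretch of a path tests the budget,
and two families of bits are edited at opposite ends of a checking passage.
Our use of two complementary budgets makes this passage a range of numbers
rather than a route in the graph. This is what reduces the width.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. A \emph{path decomposition} is a sequence of
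vertex sets, called \emph{bags}, such that each edge lies within a bag and
each vertex lies in a nonempty interval of bags. The \emph{pathwidth} is the
least possible size of a largest bag, minus one. We describe a decomposition
by changing a current bag. To \emph{replace} \(x\) by \(y\) is to add \(y\)
and then remove \(x\).

ISR is in PSPACE under both rules, by guessing the moves and applying
Savitch's theorem. A jump between maximum independent sets is a slide, since
otherwise their union would be a larger independent set. In a forest, any two
independent sets of equal size are connected by jumps~\cite{kmm}. On a path
they are connected by slides, as the tokens can be pushed to one end.

\paragraph{Splitting a vertex.}
We use a standard operation to reduce degrees. Let \(u\) be a vertex of \(G\)
with neighbors \(w_1,\ldots,w_d\), where \(d\geq2\). Obtain \(G^+\) by
deleting \(u\), adding a path \(u_1v_1u_2\cdots v_{d-1}u_d\), and joining each
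\(u_i\) to \(w_i\). For an independent set \(I\) of \(G\), let \(I^+\) consist
of \(I\setminus\{u\}\) together with all the \(u_i\) if \(u\in I\), and with
all the \(v_i\) otherwise.

\begin{lemma}\label{lem:split}
If \(I\) and \(J\) are maximum independent sets of \(G\), then \(I^+\) and
\(J^+\) are maximum in \(G^+\). Moreover, \(I\) reaches \(J\) if and only if
\(I^+\) reaches \(J^+\).
\end{lemma}
\begin{proof}
The new path holds at most \(d\) tokens, with equality only if all \(u_i\) are
occupied. Project an independent set of \(G^+\) to \(G\) by discarding the
path and occupying \(u\) exactly in this case. The projection is independent
and loses at most \(d-1\) tokens. Hence \(\alpha(G^+)=\alpha(G)+d-1\), and
maximum sets project to maximum sets. A slide between maximum sets projects to
itself if it avoids the path, to no change if it stays inside the path, and
otherwise to a move to or from \(u\).

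Conversely, a slide of \(G\) that avoids \(u\) lifts directly. Consider a
slide from \(w_j\) to \(u\). All other \(w_i\) are empty. Slide \(v_i\to u_i\)
for \(i=1,\ldots,j-1\), then \(v_i\to u_{i+1}\) for \(i=d-1,\ldots,j\), and
finally \(w_j\to u_j\). Reverse these slides to lift a slide out of \(u\).
\end{proof}

\section{Core gadgets}\label{sec:core}

\subsection{Links, switches, and the belt}\label{sec:belt}

A \emph{port} has three vertices \(x_0,x_1,z\) and the edge \(x_0x_1\). Its
\emph{state} is its set of occupied vertices. The six states are
\[
 \E,\quad Y_i=\{x_i,z\}\quad(\text{\emph{even}}),\qquad\qquad
 Z=\{z\},\quad X_i=\{x_i\}\quad(\text{\emph{odd}}),
\]
where \(i\in\{0,1\}\). Write \(\kb=1-k\). We connect ports by \emph{blocks},
made of paths called \emph{lanes}. Primes mark vertices of the right port.
\begin{itemize}
\item A \emph{link} has three lanes of four edges each, from \(x_0\) to
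\(x_0'\), from \(x_1\) to \(x_1'\), and from \(z\) to \(z'\).
\item In a \emph{switch of type} \(k\in\{0,1\}\), write \(q=x_k\) and
\(p=x_{\kb}\) in both ports. The lanes are \(p\,a\,p'\), \(q\,b\,d\,z'\), and
\(z\,c\,q'\). One more vertex \(m\) is adjacent to \(a,b,c\).
\item The \emph{left cap} and the \emph{right cap} each have one port and one
lane, from \(x_0\) to \(z\). This lane has two edges in the left cap and three
in the right cap.
\end{itemize}
The \emph{interior} of a block consists of its vertices outside the ports. It
induces a forest. Figure~\ref{fig:blocks} shows a switch and a link.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[font=\small,
 vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm},
 token/.style={vertex,fill=black,text=white}]
 \foreach \n/\x/\y/\l in {p/0/2.6/p,q/0/1/q,z/0/0/z,a/2.1/2.6/a,b/1.2/1/b,
   d/3/1/d,c/2.1/0/c,m/2.1/1.7/m,pp/4.2/2.6/p',zz/4.2/1/z',qq/4.2/0/q'}
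   \node[vertex] (\n) at (\x,\y) {\(\l\)};
 \draw (p)--(a)--(pp) (q)--(b)--(d)--(zz) (z)--(c)--(qq) (p)--(q)
       (m)--(a) (m)--(b) (m)--(c);
 \draw (pp) to[bend left=45] (qq);
 \begin{scope}[xshift=7.3cm]
 \foreach \n/\x/\y/\l/\s in {A0/0/2.6/x_0/token,A1/1.3/2.6/e_1/vertex,
   A2/2.6/2.6/e_2/token,A3/3.9/2.6/e_3/vertex,A4/5.2/2.6/x_0'/token,
   B0/0/1/x_1/vertex,B1/1.3/1/f_1/token,B2/2.6/1/f_2/vertex,
   B3/3.9/1/f_3/token,B4/5.2/1/x_1'/vertex,
   C0/0/0/z/token,C1/1.3/0/{}/vertex,C2/2.6/0/{}/token,
   C3/3.9/0/{}/vertex,C4/5.2/0/z'/token,U/1.9/1.8/u/vertex}
   \node[\s] (\n) at (\x,\y) {\(\l\)};
 \draw (A0)--(A1)--(A2)--(A3)--(A4)--(B4)--(B3)--(B2)--(B1)--(B0)--(A0)
       (C0)--(C1)--(C2)--(C3)--(C4);
 \draw[densely dashed] (A1)--(U)--(B1);
 \end{scope}
\end{tikzpicture}
\caption{A switch, and a link with both ports in state \(Y_0\). The vertex
\(u\) is added only in Section~\ref{sec:station}.}\label{fig:blocks}
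\end{figure}

A \emph{cell of type} \(k\) is a switch of type \(k\), a \emph{middle link},
and another switch of type \(k\). A \emph{belt} is a sequence
\[
 \text{left cap, link, cell, link, cell, }\ldots\text{, cell, link, right cap}
\]
in which consecutive blocks share a port and the types of the cells alternate.
The links displayed here are the \emph{outer links}. In the first and last of
them, delete the lane from \(x_1\) to \(x_1'\), including its ends. In the
adjacent switches we regard a deleted vertex as always empty.

Fix an independent set \(I\). A \emph{hole} is a lane edge with no occupied
end. The \emph{cost} of a block is its number of holes, minus two if it is a
switch with \(m\) occupied. Equivalently, it is the number of lane edges,
minus the number of tokens on its ports, minus twice the number of tokens in
its interior. Each port lies in two blocks, so the costs sum to
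\begin{equation}\label{eq:cost}
 \Lambda-2|I|,
\end{equation}
where \(\Lambda\) counts all lane edges. The caps contribute five to
\(\Lambda\), each link an even number, and each pair of switches fourteen.
Thus \(\Lambda\) is odd.

\begin{lemma}\label{lem:cost}
For given port states, the least cost of a block is as follows.
\begin{enumerate}
\item For a link, it is the number of lanes with exactly one occupied end.
\item For the left cap, it is zero at an even state and one at an odd state.
For the right cap it is the reverse.
\item For a switch of type \(k\) with states \(S,S'\), it is nonnegative. It
is one if \(S\) and \(S'\) have the same parity. It is zero exactly when
\((S,S')\) is one of
\begin{equation}\label{eq:zero}
 (\E,Z),\quad (Z,Y_k),\quad (X_k,\E),\quad (X_{\kb},Y_{\kb}),\quad
 (Y_i,X_j)\ \text{ for any }i,j.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow by filling each lane optimally. For the third,
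let the name of a port vertex also denote its occupancy, zero or one, and let
brackets denote truth values. The least costs with \(m\) empty and with \(m\)
occupied are
\[
 \kappa_0=[p\ne p']+[q=z']+[z\ne q'],\qquad
 \kappa_1=3-(p+q)-(p'+q')-z+z'.
\]
Since \(p+q\leq1\) and \(p'+q'\leq1\), we have \(\kappa_1\geq0\), with
equality exactly for the pairs \((Y_i,X_j)\). The equation \(\kappa_0=0\)
gives the first four pairs in~\eqref{eq:zero} and \((Y_k,X_k)\).

If the parities agree, the cost is odd. We have \(\kappa_1=1\) when \(S\) is
some \(Y_i\) or \(S'\) is some \(X_j\). In the remaining cases \(S=\E\) or
\(S'=Z\), and \(\kappa_0=1\).
\end{proof}

The total cost is therefore at least one. To attain one, give the first link
the state \(Z\) and follow~\eqref{eq:zero} to the right, choosing \(X_0\)
whenever there is a choice. By~\eqref{eq:cost}, an independent set is maximum
exactly when one block has cost one and all others have cost zero. We call
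that block the \emph{head}. Reading parities from the two caps shows that
\begin{equation}\label{eq:parity}
 \text{ports of outer links are even to the left of the head and odd to its
 right.}
\end{equation}

A \emph{profile} gives each link one state, used at both of its ports, so that
the least costs of the caps and switches sum to one. A \emph{step} between two
profiles adds or removes one vertex in the state of one link. It changes the
parity of the two neighboring costs, so it moves the head across that link.

A maximum independent set whose head is not a link determines a profile. If
the head is a link, its two port states differ in one vertex. By
Lemma~\ref{lem:cost}, using either state for the whole link gives a profile.
In this case we call both of them profiles of the set. They are one step
apart.

\begin{lemma}\label{lem:profiles}
Let \(I,J\) be maximum independent sets of a belt.
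\begin{enumerate}
\item If they differ by one slide, that slide does not use the edge
\(x_0x_1\) of a port, and they have a common profile.
\item If they have profiles connected by steps, then \(I\) reaches \(J\).
\end{enumerate}
\end{lemma}
\begin{proof}
Every port belongs to a link. Suppose a token can slide from \(x_i\) to
\(x_{1-i}\). The link has a hole at \(x_{1-i}\), and this must be its only
hole. Both of its \(x\)-lanes then have their far ends occupied. These ends
are adjacent, a contradiction. Any other slide either keeps all port states or
changes one port vertex. In the latter case the head moves between a link and
a neighboring block, and the two sets share a profile.

For the second part, first suppose that \(I\) and \(J\) have the same port
states. In each block they are maximum independent sets of the same forest,
namely the interior minus the neighbors of occupied port vertices. We can
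therefore pass from \(I\) to \(J\) one block at a time.

Next take two assignments of port states, each of least total cost one, that
differ only at a vertex \(v\). Emptying \(v\) lets one adjacent block hold one
more interior token, and leaves the optimum in the other unchanged. Fill the
first block optimally for \(v\) empty, and all other blocks optimally for
\(v\) occupied. The first filling must use the unique interior neighbor of
\(v\) in that block. Sliding this token to \(v\) changes one assignment into
the other. A step consists of two such changes, starting at the port next to
the head.
\end{proof}

\subsection{The word on the belt}\label{sec:word}

In a profile, describe a cell by the triple \((S,M,S')\) of states of its left
outer link, middle link, and right outer link. The cell is \emph{active} if it
contains the head, and \emph{idle} otherwise. We give it a \emph{label} in the
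free group with generators \(g_0,g_1\) and identity \(\varepsilon\). We
identify binary words with products of the generators.

By~\eqref{eq:zero} and~\eqref{eq:parity}, the idle triples of a cell of type
\(k\) are the following, with \(i\) arbitrary.
\[
\begin{array}{c|c|c}
 \text{Left of the head}&\text{Right of the head}&\text{Label}\\ \hline
 (\E,Z,Y_k)&(X_k,\E,Z)&g_k\\
 (Y_i,X_k,\E)&(Z,Y_k,X_i)&\varepsilon\\
 (Y_i,X_{\kb},Y_{\kb})&(X_{\kb},Y_{\kb},X_i)&\varepsilon
\end{array}
\]
In an active cell, \(S\) is even, \(S'\) is odd, and one of \((S,M)\) and
\((M,S')\) appears in~\eqref{eq:zero}. This gives the following triples.
\[
\begin{array}{c|c|c|c}
 S&M&S'&\text{Label}\\ \hline
 \E&\E,\ Z&Z&g_k\\
 \E&Z,\ Y_0,\ Y_1&X_j&\varepsilon\\
 Y_i&\E,\ X_0,\ X_1&Z&\varepsilon\\
 Y_i&X_k,\ Y_k&X_j&\varepsilon\\
 Y_i&X_{\kb},\ Y_{\kb}&X_j&g_{\kb}^{-1}
\end{array}
\]
A sequence of cells \emph{spells} the product of their labels from left to
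right. The \emph{word} of a profile is spelled by all its cells.

\begin{lemma}\label{lem:word}
A step can change the word only by multiplying it on the left or on the right
by \(g_0^{\pm1}\).
\end{lemma}
\begin{proof}
A step in a middle link stays within one row of the second table. For the
outer links we claim the following. The step \(Y_\ell\to X_\ell\) multiplies
the label of the cell on its right by \(g_\ell\) from the left. It multiplies
the label of the cell on its left by \(g_\ell^{-1}\) from the right. Apart
from these steps and their reverses, no step changes a label.

A step in an outer link takes each adjacent cell from idle to active or back.
The next table lists each idle triple, the possible new states of its link
facing the head, and the resulting labels.
\[
\begin{array}{c|c|l}
 \text{Idle triple}&\text{Label}&\text{New state: new label}\\ \hline
 (X_k,\E,Z)&g_k&\E:\ g_k\qquad Y_k:\ \varepsilon\\
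 (Z,Y_k,X_i)&\varepsilon&\E,Y_0,Y_1:\ \varepsilon\\
 (X_{\kb},Y_{\kb},X_i)&\varepsilon&\E:\ \varepsilon\qquad Y_{\kb}:\ g_{\kb}^{-1}\\ \hline
 (\E,Z,Y_k)&g_k&Z:\ g_k\qquad X_k:\ \varepsilon\\
 (Y_i,X_k,\E)&\varepsilon&Z,X_0,X_1:\ \varepsilon\\
 (Y_i,X_{\kb},Y_{\kb})&\varepsilon&Z:\ \varepsilon\qquad X_{\kb}:\ g_{\kb}^{-1}
\end{array}
\]
Every entry agrees with the claim. At a link between two cells the two changes
cancel. At the first and last links, only \(\ell=0\) is possible.
\end{proof}

\subsection{Moving a word along the belt}\label{sec:moving}

A \emph{tape} is a binary sequence \((t_r)_{r\in\mathbb Z}\) with finitely
many ones. We send its letters to the right in order of decreasing index. For
the moment, ignore the deletions in the first and last links.

The \emph{schedule} of an outer link is the doubly infinite sequence with the
four states \(Z,Y_{t_r},X_{t_r},\E\) for each letter \(t_r\). We say that
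these four positions have \emph{index} \(r\). The schedule of a cell of type
\(k\) has one round for each letter \(i=t_r\). With \(j=t_{r+1}\), the round
begins
\[
 \underline{(Z,Y_k,X_j)},\ (Y_i,Y_k,X_j),\ (Y_i,X_k,X_j),\
 \underline{(Y_i,X_k,\E)},\ (Y_i,X_k,Z),\ (Y_i,\E,Z).
\]
If \(i=k\), it continues
\[
 \underline{(X_i,\E,Z)},\ (\E,\E,Z),\ (\E,Z,Z),\
 \underline{(\E,Z,Y_i)},\ (\E,Z,X_i),\ (\E,Y_k,X_i).
\]
If \(i\ne k\), it continues
\begin{gather*}
 (Y_i,X_i,Z),\ \underline{(Y_i,X_i,Y_i)},\ (Y_i,X_i,X_i),\ (Y_i,Y_i,X_i),\\
 \underline{(X_i,Y_i,X_i)},\ (\E,Y_i,X_i),\ (\E,Z,X_i),\ (\E,Y_k,X_i).
\end{gather*}
The underlined triples are idle and the others are active. Consecutive triples
differ in one vertex of one state, also between rounds. Both outer links
follow their schedules. Each idle triple is entered and left by a change in
its link facing the head.

A \emph{snapshot} of the tape chooses a position in the schedule of each cell,
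so that neighboring cells give their common link the same position. No triple
has \(S\) odd and \(S'\) even. Hence either exactly one cell is active, or all
outer links have the same parity and the head is a cap. The snapshot
\emph{fits} if every one of the tape has its index strictly between the indices
of the first and last links. A fitting snapshot avoids the deleted vertices
and so defines a profile.

The position of an idle cell is determined by that of its link facing the
head. The underlined triples give the rules below, where \(i=t_r\) and the
link facing the head has index \(r\).
\begin{equation}\label{eq:rules}
\begin{array}{c|c|c|c|c}
 \text{Side of head}&\text{Facing link}&\text{Type}&
 \text{Other link, index}&\text{Label}\\ \hline
 \text{right}&X_i&1-i&X_i,\ r&\varepsilon\\
 &X_i&i&Z,\ r&g_i\\
 &Z&\text{any}&X_{t_{r+1}},\ r+1&\varepsilon\\ \hline
 \text{left}&Y_i&1-i&Y_i,\ r&\varepsilon\\
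 &Y_i&i&\E,\ r&g_i\\
 &\E&\text{any}&Y_{t_{r-1}},\ r-1&\varepsilon
\end{array}
\end{equation}
Thus each active position of a cell extends to exactly one snapshot. The idle
cells on either side spell consecutive letters of the tape. Since the types
alternate, each letter takes at most three cells.

\begin{lemma}\label{lem:shift}
Any two fitting snapshots of the same tape are connected by steps.
\end{lemma}
\begin{proof}
Define the successor of any snapshot by advancing its active cell one
position. If this changes a link shared with another cell, advance that cell
too. It is idle, so its next change is the same one. If the head is a cap,
advance the nearest cell. Reading the schedules backward gives the inverse
operation.

Along an orbit of this operation, some cell advances infinitely often. So do
its outer links, and hence so do all cells. The same holds backward. Every
orbit therefore contains every position of the first cell. An active position
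determines the snapshot, so there is only one orbit. The indices of the first
and last links are monotone along it. Hence the fitting snapshots are
consecutive.
\end{proof}

\section{The rewriting gadget}\label{sec:station}

A \emph{rule} has the form \(L0R\leftrightarrow L00R\), where \(L\) is a
binary word beginning with 1 and \(R\) is a binary word ending with 1. It
allows an occurrence of either side in a word to be replaced by the other
side.

To build a \emph{station} for this rule, choose a cell \(C\) of type 1.
Prescribe the state \(Y_0\) for its left outer link and \(X_0\) for its right
outer link. Extend these prescriptions by~\eqref{eq:rules} until the cells on
the left spell exactly \(L0\) and those on the right spell exactly \(0R\).
These cells, \(C\), and all their outer links form the \emph{window}. Its size
and its prescribed states depend only on the rule.

In every lane of every outer link of the window, \emph{mark} one vertex. Mark
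the first interior vertex if the ends of the lane are prescribed to be
occupied, and the second interior vertex otherwise. A lane without holes
alternates between occupied and empty vertices. Its ends are therefore as
prescribed if and only if its marked vertex is empty.

Write \(x_0e_1e_2e_3x_0'\) and \(x_1f_1f_2f_3x_1'\) for the two \(x\)-lanes in
the middle link of \(C\). Add a vertex \(u\) adjacent to \(e_1\), \(f_1\), and
all marked vertices.

Let \(G\) be a belt with stations in pairwise disjoint windows. Subtract two
from the cost of the middle link of a station whenever its vertex \(u\) is
occupied. Then~\eqref{eq:cost} still holds. If \(e_1\) and \(f_1\) are empty,
the two \(x\)-lanes hold at most two interior tokens and at most two port
tokens. Of their eight edges at most six are covered, so
\begin{equation}\label{eq:two}
 \text{a middle link with \(e_1\) and \(f_1\) empty has at least two holes.}
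\end{equation}
All costs thus remain nonnegative, and their parities are unchanged.
Consequently, the maximum independent sets of the belt are maximum in \(G\).
Every maximum independent set of \(G\) has a head and
satisfies~\eqref{eq:parity}.

\begin{lemma}\label{lem:use}
Take a profile in which the outer links of a window have their prescribed
states. Slides in \(G\) can change the triple of \(C\) between
\((Y_0,Y_0,X_0)\) and \((Y_0,Y_1,X_0)\) without changing any other link.
\end{lemma}
\begin{proof}
Start with the first triple. Its two switches have \(\kappa_1=1\) and
\(\kappa_1=0\), so we may take \(m\) occupied in both. The \(x\)-vertices of
the middle link then have no occupied neighbor in either switch. All marked
vertices are empty, and the middle link is as in Figure~\ref{fig:blocks}.
Perform
\[
 f_1\to u,\quad f_3\to f_2,\quad x_0'\to x_1',\quad
 e_2\to e_3,\quad x_0\to x_1,\quad u\to e_1.
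\]
Each slide is legal, and the link ends in state \(Y_1\).
\end{proof}

\begin{lemma}\label{lem:station}
Consider a sequence of at least two slides between maximum independent sets of
\(G\), in which the vertex \(u\) of a station is occupied in every set except
the first and last. These two sets lie in the belt. They have profiles whose
words belong to \(\{AL0RB,\ AL00RB\}\) for some binary words \(A,B\).
\end{lemma}
\begin{proof}
By~\eqref{eq:two}, one of \(e_1,f_1\) is occupied whenever \(u\) is empty. The
token must therefore reach \(u\) from one of these vertices and leave to one
of them. So the marked vertices are empty in every set of the sequence,
including the first and last.

An outer link has at most one hole, and a lane of a link with one hole has
exactly one occupied end. Thus each outer link of the window has its
prescribed state at one port at least, and at both ports unless it is the
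head. The left outer link of \(C\) has a port in the even state \(Y_0\).
By~\eqref{eq:parity} its left port is even, and so is in state \(Y_0\).
Symmetrically, the right port of the right outer link is in state \(X_0\). The
head stays between these two ports. In particular, no other station vertex is
occupied, because it would confine the head to another window.

The head crosses neither these two ports nor any port beyond them. The
argument of Lemma~\ref{lem:profiles} excludes slides along \(x_0x_1\) there.
Hence all these ports keep their states. For the first and last sets, choose
profiles in which the outer links of \(C\) have states \(Y_0\) and \(X_0\).
Every other cell is idle and has the same label in both. An idle label is
\(\varepsilon\) or a generator, and is determined by the outer links. So the
cells on the left spell a word \(AL0\), and those on the right spell a word
\(0RB\). The label of \(C\) is \(\varepsilon\) or \(g_0^{-1}\).
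\end{proof}

\section{The construction from \texorpdfstring{\(H\)}{H}-Word Reachability}
\label{sec:construction}

For a digraph \(H=(\Sigma,E)\), possibly with loops, an \emph{\(H\)-word} is
the vertex sequence of a walk. Wrochna~\cite[Theorem~3 of the
preprint]{wrochna} proved that, for some fixed \(H\), it is PSPACE-complete to
decide whether two \(H\)-words of equal length are connected by single-letter
changes through \(H\)-words. Fix this \(H\) and two input words of length
\(n\).

\subsection{The rules}

Call \((A_1,\ldots,A_n)\) \emph{valid} if the \(A_i\) are nonempty subsets of
\(\Sigma\) with \(A_i\times A_{i+1}\subseteq E\). A move between valid
sequences adds or removes one element of one set. Two \(H\)-words are
connected exactly when their sequences of singletons are. Indeed, a letter
changes from \(\sigma\) to \(\tau\) through \(\{\sigma,\tau\}\). Conversely,
all words selected from one valid sequence are connected, and consecutive
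valid sequences have a selected word in common.

Order \(\Sigma\), and encode a set and a valid sequence by
\[
 \code A=1\prod_{\sigma\in\Sigma}\bigl(0^{\,1+[\sigma\in A]}\,1\bigr)
 \qquad\text{and}\qquad
 1\code\E\code{A_1}\cdots\code{A_n}\code\E1 .
\]
The latter word has length at most \(N=(n+2)(3|\Sigma|+1)+2\). Include the
rule
\[
 1\code A\code B\code{A'}1\ \longleftrightarrow\ 1\code A\code{B'}\code{A'}1
\]
for all sets such that \(B\ne\E\), the set \(B'\) is \(B\) with one new
element, and both \(A\times B'\) and \(B'\times A'\) lie in \(E\). The sets
\(A\) and \(A'\) may be empty. This is a fixed finite list of rules of the
form in Section~\ref{sec:station}.

In the code of a valid sequence, the factor \(11\) occurs only at the
boundaries of the words \(\code{\cdot}\). A rule can therefore match only
three consecutive such words. Its applications are exactly moves between valid
sequences, and every move arises in this way. Let \(U\) and \(V\) encode the
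two input words. The input is a yes-instance if and only if the rules rewrite
\(U\) to \(V\).

\subsection{The graph and the initial and target configurations}

Let \(G\) be a belt with one station for each rule. Make the windows disjoint,
and put \(3N\) further cells at each end. The graph has \(O(n)\) vertices.

Turn a word \(W\) of length at most \(N\) into a tape by padding it with
zeros. For an index \(r\) within \(W\) and the central cell \(C\) of a
station, let \(P(W,r,C)\) be the snapshot in which \(C\) is at the second
position of the round for \(t_r\). Its triple is
\((Y_{t_r},Y_1,X_{t_{r+1}})\), with label \(\varepsilon\).
By~\eqref{eq:rules}, the index changes by at least \(N\) on each side of
\(C\). So the snapshot fits, and its word is \(W\) with zeros added at the
ends.

Choose any \(C\) and any indices \(r,r'\) within \(U,V\). Let \(\Is\) and
\(\Ig\) be maximum independent sets of the belt with profiles \(P(U,r,C)\) and
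\(P(V,r',C)\). We compute them by applying~\eqref{eq:rules} and filling each
block optimally.

\section{From a rewriting sequence to a reconfiguration sequence}
\label{sec:forward}

\begin{lemma}\label{lem:forward}
If the rules rewrite \(U\) to \(V\), then \(\Is\) reaches \(\Ig\) by slides.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:profiles} and~\ref{lem:shift}, we can move between the
fitting snapshots of any one word. It remains to simulate a single rule, say
from \(W=AL0RB\) to \(W'=AL00RB\). Both words have length at most \(N\). Let
\(C\) be the central cell of its station. Give index \(r\) to the displayed
zero of \(W\) and to the first displayed zero of \(W'\).

Since \(C\) has type 1, its round for this zero of \(W\) contains the triple
\((Y_0,Y_0,X_0)\). In the corresponding snapshot both outer links of \(C\)
have index \(r\), and the snapshot fits by~\eqref{eq:rules}. Moving outward
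from \(C\), the cells follow \(AL0\) on the left and \(0RB\) on the right.
Thus the window has its prescribed states. In \(P(W',r,C)\) the cells on the
two sides follow the same two words, and \(C\) has the triple
\((Y_0,Y_1,X_0)\). The two profiles differ only in the middle link of \(C\),
so Lemma~\ref{lem:use} connects them.
\end{proof}

\section{From a reconfiguration sequence to a rewriting sequence}
\label{sec:backward}

\begin{lemma}\label{lem:backward}
If \(\Is\) reaches \(\Ig\) by slides or jumps, then the rules rewrite \(U\) to
\(V\).
\end{lemma}
\begin{proof}
All sets in the sequence are maximum, so all moves are slides. We claim that
whenever no station vertex is occupied, each profile of the current set has a
word \(g_0^aWg_0^b\), where \(a,b\in\mathbb Z\) and \(U\) rewrites to \(W\).
This holds initially. Lemmas~\ref{lem:profiles} and~\ref{lem:word} preserve it
along slides in the belt.

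Across a period in which a station vertex is occupied,
Lemma~\ref{lem:station} shows that the word is binary at both ends and changes
by at most one application of a rule. Both sides of the rule begin and end
with 1, so the replaced factor lies within \(W\). This proves the claim. At
\(\Ig\), the words \(W\) and \(V\) agree up to powers of \(g_0\) at their
ends. Both begin and end with 1, so \(W=V\).
\end{proof}

\section{The path decomposition}\label{sec:width}

\paragraph{The belt.}
Begin with the three vertices of the left cap and remove its interior vertex.
To cross a link, replace each vertex by the next one on its lane, until the
bag is the right port. To cross a switch, replace \(p,q,z\) by \(a,b,c\) in
turn. Add \(m\) and remove it. Then replace \(a\) by \(p'\), \(c\) by \(q'\),
\(b\) by \(d\), and \(d\) by \(z'\). Omit deleted vertices throughout, and
finish with the four vertices of the right cap. Each port is a bag, so all
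edges are covered. Bags have at most four vertices, and at most three between
operations.

\paragraph{The stations.}
Only station vertices have degree greater than three. List the neighbors
\(w_1,\ldots,w_d\) of each station vertex \(u\) in the order in which they
enter the bag, and split \(u\) as in Section~\ref{sec:prelim}. Call the
resulting graph \(G^+\).

\begin{lemma}\label{lem:width}
The graph \(G^+\) has maximum degree three, pathwidth at most four, and
bandwidth bounded by a constant.
\end{lemma}
\begin{proof}
Each \(w_i\) is an interior vertex of a link and gains one neighbor, so its
degree is three. The new vertices also have degree at most three.

After the replacement that introduces \(w_1\), add \(u_1\). After the
replacement that introduces \(w_i\) for \(i>1\), replace \(u_{i-1}\) by
\(v_{i-1}\) and then \(v_{i-1}\) by \(u_i\). Remove \(u_d\) after the last of
these operations. This covers all new edges. The windows are disjoint, so a
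bag has at most four belt vertices and one new vertex, or at most three belt
vertices and two new vertices.

The windows have bounded size. Hence each vertex stays in the bag for a
bounded number of operations, and the order of entry has bounded bandwidth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, \(\Is\) reaches \(\Ig\) in
\(G\) exactly when the two \(H\)-words are connected. Lemma~\ref{lem:split}
transfers this equivalence to two maximum independent sets of \(G^+\), for
which the two move rules coincide. The construction takes polynomial time, and
Lemma~\ref{lem:width} gives the required bounds.
\end{proof}

\section{Token sliding at pathwidth three}\label{sec:three}

This section does not use the belt, and its notation is independent of the
preceding construction.

\subsection{A formula with two sides}

An \emph{AND/OR graph} is a cubic graph with edge weights \(1,1,2\) at each
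AND vertex and \(2,2,2\) at each OR vertex. An orientation is \emph{legal} if
every vertex receives weight at least two. It is PSPACE-complete to decide
whether two legal orientations are connected by single edge reversals through
legal orientations~\cite{hd}.

Take a \emph{right variable} \(y_e\) for each edge \(e\), whose two literals
stand for the two directions of \(e\). Take a \emph{left variable}
\(x_{e,v}\) for each end \(v\) of \(e\), meaning that \(v\) relies on \(e\).
Let \(\Psi\) be the conjunction of these clauses:
\[
\begin{array}{ll}
 \neg x_{e,v}\lor(e\text{ points to }v)&\text{for each end \(v\) of each edge \(e\)},\\
 x_{e,v}\lor x_{f,v}\lor x_{h,v}&\text{for each OR vertex \(v\) with edges \(e,f,h\)},\\
 x_{e,v}\lor(x_{f,v}\land x_{h,v})&\text{for each AND vertex \(v\), where \(e\) has weight two.}
\end{array}
\]
Number the clauses \(1,\ldots,s\). Each is a disjunction of \emph{terms} with
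one or two literals. Every literal occurs in exactly one term. An \emph{edit}
passes between two satisfying assignments by changing only left variables or
only right variables. The \emph{assignment of a legal orientation} makes
\(x_{e,v}\) true exactly when \(e\) points to \(v\).

\begin{lemma}\label{lem:edits}
Two legal orientations are connected if and only if their assignments are
connected by edits.
\end{lemma}
\begin{proof}
A legal reversal that turns \(e\) from \(v\) toward \(w\) takes three edits:
make \(x_{e,v}\) false, change \(y_e\), and make \(x_{e,w}\) true. Conversely,
every satisfying assignment describes a legal orientation. A left edit keeps
this orientation. A right edit reverses only edges on which neither end
relies, and these can be reversed one at a time.
\end{proof}

\subsection{The graph}

There are two kinds of \emph{gate} vertices, and each gate has a \emph{range}
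\([\lambda,\mu]\). Each variable has a \emph{writer}, with range \([0,0]\) for
a left variable and \([s,s]\) for a right variable. Each term of clause \(i\)
has a \emph{reader}, with range \([i-1,i]\). For each literal, add a vertex
called its \emph{slot}, adjacent to the writer of its variable and the reader
of its term.

So far the graph is a disjoint union of paths, each with three or five gates.
List the gates path by path, in their order along each path. Give each reader
one more neighbor of degree one, its \emph{private slot}.

Add two paths, the \emph{upper rail} and the \emph{lower rail}. Each is
divided into consecutive pairs of vertices, and the pairs are grouped into one
\emph{stretch} per gate, in the listed order. A gate with range
\([\lambda,\mu]\) has \(\lambda+1\) pairs in its upper stretch and
\(s-\mu+1\) pairs in its lower stretch. Join it to all vertices of both
stretches. The graph has \(O(s^2)\) vertices.

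A pair holds at most one token. For an independent set, define integers
\(a,b\) by saying that the upper rail has \(a+1\) empty pairs and the lower
rail has \(s-b+1\). Then
\begin{equation}\label{eq:gate}
 \text{a gate with range \([\lambda,\mu]\) can be occupied only if
 \(\lambda\leq a\) and \(b\leq\mu\).}
\end{equation}

The \emph{configuration of an assignment} has a token on every private slot
and on the slot of every false literal. Its gates are empty. It has
\(a=b=0\), with the rail tokens on the first vertices of the leftmost pairs.
Let \(\Is\) and \(\Ig\) be the configurations of the assignments of the two
given orientations.

\begin{lemma}\label{lem:planar}
The graph is planar and has pathwidth at most three.
\end{lemma}
\begin{proof}
Draw the rails on parallel lines. Draw the gates and literal slots in order on
a line between them, and add the private slots as leaves. No edges cross.

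For the decomposition, keep one vertex of each rail and the current gate in
the bag. Advance along the two stretches of this gate by replacements. Add and
remove its private slot, if it has one. Then replace it by the next gate,
passing through their common slot if there is one. Each bag has at most four
vertices.
\end{proof}

\subsection{From edits to slides}

\begin{lemma}\label{lem:three-forward}
If the two assignments are connected by edits, then \(\Is\) reaches \(\Ig\) by
slides.
\end{lemma}
\begin{proof}
While all gates are empty, we can rearrange each rail freely. We always put
its tokens on first vertices of pairs. In particular, we can clear both
stretches of any gate that satisfies the inequalities in~\eqref{eq:gate}.

At \(a=b=0\), we can therefore move the token of a left variable through its
writer to its other slot. At \(a=b=s\) the same holds for right variables. It
remains to travel between these two values under a satisfying assignment.

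Suppose \(a=b=i-1\), and take the reader of a true term in clause \(i\). Its
literal slots are empty. Clear its stretches, and slide the token from its
private slot through the reader to the first vertex of its lower stretch. Now
\(b=i\), so this stretch can be cleared again. Rearrange the upper rail to
have exactly one token in the upper stretch. A token is available, since this
rail has more than \(s\) pairs. Slide it through the reader to the private
slot. Now \(a=b=i\) and all slots are restored. Reversing the slides takes us
back.

We can thus perform each edit, return to \(a=b=0\), and restore the rails.
\end{proof}

\subsection{From slides to edits}

Fix any sequence of slides from \(\Is\). A token off the rails is \emph{owned}
by the gate it last visited. Initially each reader owns the token on its
private slot, and each writer owns the token on the slot of its false literal.
Call a gate \emph{bare} if it owns no token.

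\begin{lemma}\label{lem:own}
Throughout the sequence the following hold.
\begin{enumerate}
\item Each gate owns at most one token, and exactly \(b-a\) gates are bare.
\item At most one gate is occupied. If a writer is occupied, no gate is bare.
\item A token never changes its owner without first visiting a rail.
\end{enumerate}
\end{lemma}
\begin{proof}
An owned token lies on its owner or on an adjacent slot, so it prevents any
other token from entering that gate. Hence each gate owns at most one token.
Initially \(b-a=0\) and no gate is bare. Both quantities rise by one when a
token enters a rail, and fall by one when a token leaves it.

The rails therefore have at most \(s+2\) empty pairs in total. The stretches
of any gate contain at least \(s+1\) pairs, so two gates cannot be occupied
together. An occupied writer forces \(b-a\leq0\) by~\eqref{eq:gate}.

For the third part, consider the first slide that takes a token from a slot to
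a gate \(h\) other than its owner. The former owner becomes bare, so \(h\) is
a reader, and the former owner is a writer. Just before the slide, \(h\) was
bare. It has been bare since it last sent a token to a rail. At that moment
its slots and all other gates were empty. By the second part, no writer has
been occupied since. So no token owned by a writer can have reached a slot of
\(h\), a contradiction.
\end{proof}

\begin{lemma}\label{lem:three-backward}
If \(\Is\) reaches \(\Ig\) by slides, then the two assignments are connected
by edits.
\end{lemma}
\begin{proof}
List the times at which a writer is occupied. A \emph{crossing} is the period
between two consecutive such times whose writers belong to opposite sides. No
gate is bare at either end of a crossing. By Lemma~\ref{lem:own}, a writer can
lose a token only by sending it to a rail, and can gain one only by being
occupied. Thus no writer is bare during the crossing. Strictly between its
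ends, the token of each writer stays on one slot. These slots define an
assignment. We show that it satisfies \(\Psi\).

Suppose the crossing goes from \(a=b=0\) to \(a=b=s\). For
\(1\leq i\leq s\), consider the first time in it with \(a=i\). A token has
just moved from the upper rail to a gate \(h\), with range \([\lambda,\mu]\).
This gate was bare, so it is a reader and was occupied earlier in the
crossing. At that earlier time~\eqref{eq:gate} gave
\(\lambda\leq a\leq i-1\). Now it gives \(i=a\leq b\leq\mu\). Hence \(h\) is a
reader of clause \(i\). Since it is occupied, its literal slots are empty, and
its term is true. For a crossing in the other direction, use the first time
with \(b=i-1\) and the lower rail.

Before the first crossing, between consecutive crossings, and after the last
one, only writers of a single side are occupied. The initial assignment, the
assignments of the crossings, and the target assignment therefore form a
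sequence of edits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemmas~\ref{lem:edits}, \ref{lem:three-forward},
and~\ref{lem:three-backward} give a polynomial reduction from reachability
between legal orientations. Lemma~\ref{lem:planar} gives planarity and the
width bound.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Token sliding is PSPACE-complete from pathwidth three on, and token jumping
from pathwidth four on. Sliding is polynomial at pathwidth
one~\cite{demaine}, and jumping at pathwidth two~\cite{smalltw}. We were
unable to settle the two remaining cases. What is the complexity of token
sliding at pathwidth two, and of token jumping at pathwidth three?

For jumping, the belt already stores and transports arbitrary words at
pathwidth three. Only the test made by a station needs more room. For sliding,
our reduction keeps two rails and a gate in one bag and uses gates of large
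degree. Does Theorem~\ref{thm:three} also hold for bounded degree, or for
outerplanar graphs?

\begin{thebibliography}{10}

\bibitem{ahms}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
Independent set reconfiguration is hard at treewidth four.
arXiv:2611.20205, 2026.

\bibitem{demaine}
E.~D. Demaine, M.~L. Demaine, E.~Fox-Epstein, D.~A. Hoang, T.~Ito, H.~Ono,
Y.~Otachi, R.~Uehara, and T.~Yamada.
Linear-time algorithm for sliding tokens on trees.
\emph{Theoretical Computer Science} 600:132--142, 2015.

\bibitem{hd}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the
nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science} 343:72--96, 2005.

\bibitem{kmm}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
\emph{Theoretical Computer Science} 439:9--15, 2012.

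\bibitem{ms}
A.~E. Mouawad and S.~Siebertz.
Mobile constraint logic and token sliding on outerplanar graphs.
arXiv:2612.37995, 2026.

\bibitem{sf}
J.~Spars{\o} and S.~Furber, editors.
\emph{Principles of Asynchronous Circuit Design: A Systems Perspective}.
Kluwer, 2001.

\bibitem{smalltw}
Token sliding and jumping on graphs of small treewidth: Of hardness and
tractability. arXiv:2612.35252, 2026.

\bibitem{wrochna}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
\emph{Journal of Computer and System Sciences} 93:1--10, 2018.
Preprint arXiv:1405.0847.

\bibitem{homotopy}
M.~Wrochna.
Homomorphism reconfiguration via homotopy.
\emph{SIAM Journal on Discrete Mathematics} 34:328--350, 2020.

\bibitem{zanden}
T.~C. van der Zanden.
Parameterized complexity of graph constraint logic.
In \emph{Proceedings of IPEC}, 2015. arXiv:1509.02683.

\end{thebibliography}
\end{document}
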